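\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Rc}{R_{\mathrm c}}
\newcommand{\Rg}{R_{\mathrm g}}
\newcommand{\Rd}{R_{\mathrm d}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Complexity of the coarse classification of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Alvarez L\'opez and Candel proved that, in a transitive compact foliated space, either the dense leaves without holonomy are all coarsely quasi-isometric, or else every coarse quasi-isometry class is meager. The same holds for growth types. We determine how complicated the classification of leaves can be in the second case.

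It is always at least as complicated as eventual equality of binary sequences. For foliated spaces without holonomy, the relations that occur are, up to Borel bireducibility, exactly the non-smooth $K_\sigma$ equivalence relations. Each of them occurs in a minimal foliated space on which coarse quasi-isometry, differentiable quasi-isometry and equality of growth types coincide.

In particular, these relations need not be generically ergodic, and may be classifiable by countable models. This answers a problem of those authors. Generic ergodicity also fails for $C^\infty$ foliations of codimension one: there is a minimal one, on a closed $3$-manifold, in which no two leaves without holonomy are coarsely quasi-isometric.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about classifying the leaves of a compact foliated space by their large scale geometry. The topology of the generic leaf was described by Ghys \cite{Gh95} and by Cantwell and Conlon \cite{CC98}. Its coarse geometry is the subject of the monograph \cite{AC} of \'Alvarez L\'opez and Candel, whose main dichotomy we sharpen.

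Let $X$ be a compact Polish foliated space. Write $X_0$ for the union of its leaves without holonomy, and $X_{0,\mathrm d}$ for the union of those that are also dense. Two points of $X$ are related by $\Rd$, $\Rc$ or $\Rg$ if their leaves are, respectively, differentiably quasi-isometric, coarsely quasi-isometric, or of the same growth type. The first relation is defined when the leaves are smooth, and $\Rd\subset\Rc\subset\Rg$. If $X$ is transitive and $R\in\{\Rc,\Rg\}$, then, by \cite[Theorems~1.2 and~1.6]{AC},
\begin{enumerate}[(I)]
\item either all leaves in $X_{0,\mathrm d}$ are $R$-related, with uniform constants; or else
\item every $R$-class is meager, and so there are uncountably many classes.
\end{enumerate}

The alternative (II) leaves open how hard it is to tell the leaves apart. For a foliation constructed by Hector \cite{He}, it is shown in \cite[Section~11.10]{AC} that $\Rg$ is generically ergodic with respect to the isomorphism of countable models. It is suggested there that (II) might always imply this. Precisely, \cite[Problem~3]{AC} asks whether any of the three relations is generically ergodic under (II), for transitive or minimal $X$, and whether any of them can be classifiable by countable models. Following Hector, the case of codimension one is singled out.

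Our first two theorems give the exact strength of (II). The terminology is recalled in Section~\ref{s:prelim}; $E_0$ denotes eventual equality on $2^\N$.

\begin{thm}\label{t:E0}
Let $X$ be a transitive compact Polish foliated space, and let $R\in\{\Rc,\Rg\}$. If {\rm(I)} fails, then, for every saturated residual set $S\subset X$, there is a continuous injection $\theta:2^\N\to S$ such that:
\begin{enumerate}[{\rm(i)}]
\item if $\alpha\,E_0\,\beta$, then $\theta(\alpha)$ and $\theta(\beta)$ lie in the same leaf; and
\item otherwise, $\theta(\alpha)$ and $\theta(\beta)$ are not $R$-related.
\end{enumerate}
In particular, $S$ meets a continuum of classes, and $R|_S$ is not smooth.
\end{thm}

\begin{thm}\label{t:real}
Let $E$ be a non-smooth $K_\sigma$ equivalence relation on a Polish space. There is a minimal compact foliated space without holonomy, whose leaves are smooth surfaces, such that:
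\begin{enumerate}[{\rm(i)}]
\item $\Rd=\Rc=\Rg$;
\item this relation is Borel bireducible with $E$; and
\item its restriction to some saturated residual set is Borel bireducible with $E_0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:exact}
Up to Borel bireducibility, the relations $\Rc$ of the transitive compact Polish foliated spaces without holonomy that satisfy {\rm(II)} are exactly the non-smooth $K_\sigma$ equivalence relations. The same is true for $\Rg$, and with ``minimal'' in place of ``transitive.''
\end{cor}

Thus $E_0$ cannot be replaced by any more complicated relation in Theorem~\ref{t:E0}. For $E=E_0$, Theorem~\ref{t:real} gives a minimal foliated space satisfying (II) in which all three relations are classifiable by countable models, and so none is generically ergodic. This settles \cite[Problem~3]{AC}. At the other extreme, $E$ may be a complete $K_\sigma$ relation.

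The next two theorems treat smooth foliations of codimension one.

\begin{thm}\label{t:rigid}
There is a minimal, transversely oriented, $C^\infty$ foliation of codimension one on a closed $3$-manifold such that:
\begin{enumerate}[{\rm(i)}]
\item only countably many leaves have holonomy, and the others have a Cantor space of ends; and
\item no two distinct leaves without holonomy are coarsely quasi-isometric.
\end{enumerate}
In particular, {\rm(II)} holds for $\Rc$, and $\Rc$ and $\Rd$ are classifiable by countable models.
\end{thm}

This also answers, in the negative, the question in \cite[Problem~2]{AC} of whether minimality and a Cantor space of ends force (I).

\begin{thm}\label{t:growth}
There is a transitive, transversely oriented, $C^\infty$ foliation of codimension one on a closed $3$-manifold for which $\Rg$ satisfies {\rm(II)} and is not generically $E_0$-ergodic.
\end{thm}

Minimality cannot be required here, because all leaves of a minimal, transversely oriented, $C^2$ foliation of codimension one have the same growth type \cite[Theorem~3.7]{CC82}.

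The closest earlier results concern groups and graphs. Thomas \cite{Th} proved that quasi-isometry is a non-smooth $K_\sigma$ relation on finitely generated groups, and a complete one on connected $4$-regular graphs, using work of Rosendal \cite{Ro}. Minasyan, Osin and Witzel \cite{MOW} obtained a continuum of classes in closed sets of marked groups by a category argument. These results do not prescribe the relation on a minimal system. For the Ghys--Kenyon lamination, a description of $\Rc$ by eventual equality of codes, up to symmetries, is stated without proof in \cite[Section~11.9.1]{AC}. We do not use it, and $\Rg$ is trivial in that example.

Theorem~\ref{t:E0} follows from \cite{AC} by the classical construction of Glimm and Effros; the main work is in the other three theorems. Theorem~\ref{t:real} uses graphs of lamplighter type, akin to the spaces of Laakso \cite{La}, whose growth function records a point of an odometer. In Theorem~\ref{t:rigid}, arcs of the circle are marked by widely separated scales, an idea that Bowditch \cite{Bo} used to distinguish groups. Theorem~\ref{t:growth} uses Hector's nested intervals \cite{He}.

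As in \cite{AC}, we first prove versions of the theorems for orbits. They occupy Sections~\ref{s:E0}--\ref{s:growth}, which are independent of one another. The results on leaves are deduced in Section~\ref{s:leaves}, and Section~\ref{s:problems} lists what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation, conventions and terminology}

Let $\T=\R/\Z$, let $\Z_2$ be the ring of $2$-adic integers, with valuation $\nu$, and let $Y=2^\N$. The constants implied by $\asymp$ and $O(\cdot)$ are absolute.

An orbit of a finitely generated group carries the metric of its Schreier graph, and $v_x(r)$ is the cardinality of the closed ball of center $x$ and radius $r$. The orbits of $x$ and $x'$ have the same \emph{growth type} if, for some $K$ and all large $r$, we have $v_x(r)\le Kv_{x'}(Kr)$ and $v_{x'}(r)\le Kv_x(Kr)$. A \emph{$K$-quasi-isometry} is a map with $K$-dense image that sends points at distance $d$ to points at distance between $d/K-K$ and $Kd+K$. A \emph{differentiable quasi-isometry} is a bi-Lipschitz diffeomorphism.

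\subsection{Equivalence relations}

We write $E\le_BF$ if there is a Borel map $\theta$ with $x\,E\,x'\Leftrightarrow\theta(x)\,F\,\theta(x')$, and $E\sim_BF$ (\emph{Borel bireducibility}) if $E\le_BF\le_BE$. The relation $E$ is \emph{smooth} if it is $\le_B$ equality on $\R$, and \emph{classifiable by countable models} if it is $\le_B$ the isomorphism relation $\cong$ of countable structures. It is $K_\sigma$ if it is a $\sigma$-compact set of pairs. It is \emph{generically $F$-ergodic} if every Baire measurable map that sends $E$-classes into $F$-classes sends a residual set into one $F$-class. Disjoint unions of relations are denoted by $\oplus$. We use the following facts.
\begin{enumerate}[(D1)]
\item $E_0$ is not smooth, and it embeds continuously into every non-smooth Borel equivalence relation on a Polish space \cite{HKL}.
\item A Borel subset of a product of Polish spaces with $\sigma$-compact sections has a Borel projection and a Borel uniformization \cite[Theorem~18.18]{Ke}.
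\item The orbit relation of any Borel action of $\Z$ is $\le_BE_0$, and $E_0\oplus E_0\le_BE_0$ \cite{DJK}.
\item Borel equivalence relations with countable classes are classifiable by countable models \cite{Hj}. In particular, generic $\cong$-ergodicity implies generic $E_0$-ergodicity.
\end{enumerate}

Part (ii) of the next lemma is a continuous form of a theorem of Rosendal \cite{Ro}.

\begin{lemma}\label{l:Ksigma}
Let $E$ be a non-smooth $K_\sigma$ equivalence relation on a Polish space.
\begin{enumerate}[{\rm(i)}]
\item $E\oplus E_0\le_BE$.
\item For any sequence $l_n\to\infty$ in $\N$, there are continuous functions $f_n:Y\to\{0,\dots,l_n\}$ such that the relation $\sup_n|f_n(y)-f_n(y')|<\infty$ is Borel bireducible with $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be the saturation of the compact image of an embedding of $E_0$. It is $\sigma$-compact, and $E|_S\sim_BE_0$ by (D2). So $E\sim_BE'\oplus E_0$, where $E'$ is the restriction of $E$ to the complement of $S$. Now use (D3).

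(ii) The underlying space of $E$ is $\sigma$-compact, and $Y$ is the disjoint union of a point and countably many Cantor sets. Hence there is a surjection of $Y$ onto that space with $\sigma$-compact graph. Pulling back $E$ and using (D2), we may suppose that $E$ is a relation on $Y$. Write it as an increasing union of compact symmetric sets $F_1,F_2,\dots$

Consider chains in $Y$ in which a step in $F_k$ costs $k$, and a step that preserves the first $j$ digits costs nothing. Let $d_j(y,y')$ be the minimum of $j$ and the least cost of a chain from $y$ to $y'$. If $d_j(y,y')\le k$ for all $j$, then for $j>k$ there are chains with at most $k$ steps in $F_k$, separated by steps whose size tends to zero as $j\to\infty$. By compactness, $y\,E\,y'$.

The functions $d_j(\cdot,y)$, for $j\in\N$ and $y\in Y$, form a countable family of continuous $\N$-valued functions. They vary by at most $k$ on each pair in $F_k$, and by unbounded amounts on each pair outside $E$. List them, inserting enough zero functions to get $f_n\le l_n$.
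\end{proof}

\subsection{Suspensions}\label{ss:susp}

Let a finitely generated group $\Gamma$ act on a compact metrizable space $Z$. Choose a closed oriented Riemannian surface $\Sigma$ and an epimorphism $\pi_1\Sigma\to\Gamma$. The suspension $X$ is a bundle over $\Sigma$ with fiber $Z$, and its leaves correspond to the orbits \cite[Section~11.1]{AC}. The leaf through $z\in Z$ is the covering of $\Sigma$ defined by the stabilizer $\Gamma_z$. It is coarsely quasi-isometric to $\Gamma z$, and its holonomy group is the group of germs of $\Gamma_z$ at $z$. Saturated Borel or residual sets of $X$ correspond to those of $Z$.

There is a Borel map $X\to Z$ that keeps each point in its leaf, so each of our relations is Borel bireducible with its restriction to $Z$. If $\Gamma$ acts on $Z=\T$ by orientation preserving $C^\infty$ diffeomorphisms, then $X$ is a closed $3$-manifold with a transversely oriented $C^\infty$ foliation.

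\section{Meager relations between orbits}\label{s:E0}

The following is the Glimm--Effros construction \cite[Theorem~3.4.5]{BK}, written for pseudogroups.

\begin{prop}\label{p:GE}
Let $\HH$ be a pseudogroup with a dense orbit on a locally compact Polish space $Z$. Let $R\subset Z\times Z$ be a meager equivalence relation, and let $S\subset Z$ be residual. There is a continuous injection $\theta:2^\N\to S$ that sends $E_0$-related points to points in the same orbit, and all other pairs to pairs outside $R$.
\end{prop}

\begin{proof}
Take decreasing dense open sets $S_n\subset Z$ with $\bigcap_nS_n\subset S$, and decreasing dense open symmetric sets $O_n\subset Z\times Z$, disjoint from the diagonal, whose intersection misses $R$. We construct nonempty relatively compact open sets $U_n$, and maps $h_n\in\HH$ defined on $U_{n+1}$, such that the closures of $U_{n+1}$ and $h_n(U_{n+1})$ lie in $U_n$. For $s\in2^n$, the map $h_s=h_0^{s_0}\cdots h_{n-1}^{s_{n-1}}$ is then defined on $U_n$. We require that $h_s(U_n)\subset S_n$, that this set have diameter $<2^{-n}$, and that
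\[
h_{s0}(U_{n+1})\times h_{t1}(U_{n+1})\subset O_n\qquad(s,t\in2^n)\;.
\]
Given $U_n$, the pairs $(u,u')\in U_n^2$ with $(h_su,h_tu')\in O_n\cap S_{n+1}^2$ for all $s,t\in2^n$ form a dense open set. It contains a pair in the dense orbit, say $u'=h_n(u)$. Any small enough neighborhood of $u$ serves as $U_{n+1}$.

Let $\theta(\alpha)$ be the point of $\bigcap_nh_{\alpha|n}(U_n)$. If $\alpha$ and $\beta$ agree from the place $n$ on, then $\theta(\beta)=h_{\beta|n}h_{\alpha|n}^{-1}\theta(\alpha)$. If $\alpha_n\ne\beta_n$, then $(\theta(\alpha),\theta(\beta))\in O_n$. The assertions follow.
\end{proof}

\section{Orbits with a prescribed classification}\label{s:real}

\subsection{Configurations}

In this section, $\Gamma=\langle a\rangle*\Z^2$, with its standard generators, and $V$ is an abelian group. A \emph{configuration} is a sequence $e=(e_t)_{t\in\Z}$ of homomorphisms $\Z^2\to V$. It defines an action of $\Gamma$ on $\Z\times V$:
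\[
a(t,v)=(t+1,v)\;,\qquad b(t,v)=(t,v+e_t(b))\quad(b\in\Z^2)\;.
\]
Let $H(e)$ be the stabilizer of $(0,0)$. The kernel of $\Gamma\to\langle a\rangle$ is the free product of the groups $a^{-t}\Z^2a^t$, and $H(e)$ is the kernel of the homomorphism from this free product to $V$ given by the maps $e_t$. Thus conjugation by $\Z^2$ fixes $H(e)$, and conjugation by $a$ shifts $e$. The space of subgroups of $\Gamma$ has the topology of pointwise convergence.

Let $\Sigma$ be the union of two one-holed tori, $\Sigma'$ and $\Sigma''$, along their boundaries. Collapsing the common boundary, and projecting the first torus onto a circle, gives an epimorphism $\pi_1\Sigma\to\Gamma$. Let $L(e)$ be the covering of $\Sigma$ defined by $H(e)$. Put
\[
T=\begin{pmatrix}2&1\\1&1\end{pmatrix}\;,\qquad\mu=\frac{3+\sqrt5}2\;.
\]
The eigenvalues of $T$ are $\mu^{\pm1}$, and $\mu^2<8$.

\begin{lemma}\label{l:twist}
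If $e'_t=e_tT^{j_t}$ for a bounded sequence of integers $j_t$, then $L(e)$ and $L(e')$ are differentiably quasi-isometric.
\end{lemma}

\begin{proof}
The infinite cyclic covering $\widehat\Sigma$ defined by $\Gamma\to\langle a\rangle$ contains copies $\Sigma''_t$ of $\Sigma''$. Collapsing the rest of $\widehat\Sigma$ gives a homomorphism $\pi_1\widehat\Sigma\to\bigoplus_t\Z^2$, and $L(e)$ is the covering of $\widehat\Sigma$ defined by the kernel of its composite with $\sum_te_t$. Take a diffeomorphism of $\Sigma''$ that is the identity near the boundary and induces $T$ in homology, and apply its $j_t$th power on $\Sigma''_t$. This gives a bi-Lipschitz diffeomorphism of $\widehat\Sigma$, which lifts to a diffeomorphism $L(e')\to L(e)$.
\end{proof}

We also need an elementary count, which follows by taking a reduced basis. If a subgroup $\Lambda\subset\Z^2$ has successive minima $\lambda_1\le\lambda_2\le\infty$, then $\Z^2/\Lambda$ has diameter $O(\lambda_2)$, and its balls of radius $r\ge1$ have cardinality
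\begin{equation}\label{e:lattice}
\asymp\min\{r,\lambda_1\}\min\{r,\lambda_2\}\;.
\end{equation}

\subsection{A minimal family of configurations}

Choose integers $4\le m_0\le m_1\le\cdots$ tending to infinity, and a power $Q_0$ of $2$. Set
\[
Q_{n+1}=4^{m_n}Q_n\;,\qquad N_n=2^{m_n}Q_n\;,\qquad P_n=Q_{n+3}/Q_{n+1}\;.
\]
If $m_n$ grows slowly enough and $Q_0$ is large enough, then
\begin{equation}\label{e:small}
2^{5^{2P_n}}\le Q_n\qquad(n\in\N)\;.
\end{equation}
Given a non-smooth $K_\sigma$ relation $E$, take functions $f_n:Y\to\N$ as in Lemma~\ref{l:Ksigma}, with $f_n\le m_n/3$. Let
\[
V=\Z^2\oplus\bigoplus_{n\in\N}\left(A_{n,1}\oplus A_{n,2}\oplus A_{n,3}\oplus B_n\right)\;,
\]
where $A_{n,i}$ is cyclic of order $2^{5^{2P_n}}$, and $B_n=\Z/N_n\oplus\Z/Q_{n+1}$.

The points $s\in\Z_2$ will be called \emph{sites}. For $n\in\N$ and $i\in\{1,2,3\}$, a site is:
\begin{itemize}
\item a \emph{marker} of type $(n,i)$ if $s\equiv iQ_n\pmod{8Q_n}$;
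\item a \emph{wall} of type $(n,i)$ if $s\equiv(3+i)Q_{n+1}\pmod{8Q_{n+1}}$; and
\item a \emph{twist site} if $s\equiv7Q_{n+1}\pmod{8Q_{n+1}}$.
\end{itemize}
In each case, $n$ is its \emph{level}. These clopen sets are pairwise disjoint, and accumulate only at $0$. The remaining nonzero sites are \emph{empty}.

For $z\in\Z_2$, there is a unique integer $t\in[0,8Q_{n+1})$ such that $z-t$ is a wall of type $(n,i)$. The \emph{code} $c_{n,i}(z)$ is the integer in $[P_n,2P_n)$ congruent to $(z-t)/Q_{n+1}$ modulo $P_n$.

Let $s_n=\sum_{l>n}7Q_l$, a twist site of level $n$, and let $z_*=s_0$. The binary digits of $z_*$ are not eventually constant, so $z_*\notin\Z$. Also, $z_*-s_n$ is an integer in $[0,8Q_n]$. Fix a sequence $(y_l)$ that has every point of $Y$ as a cluster point. For $y\in Y$, define $\eta_y:\Z_2\to Y$ by $\eta_y(0)=y$ and $\eta_y(u)=y_{\nu(u)}$ for $u\ne0$.

Given $y\in Y$ and $\kappa\in\{0,1,2\}$, assign to each site $s$ a homomorphism $e(s):\Z^2\to V$, as follows.
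\begin{itemize}
\item At a marker of type $(n,i)$, it is $(b_1,b_2)\mapsto b_1g$, where $g$ is a fixed generator of the subgroup of $A_{n,i}$ of order $2^{5^c}$, with $c=c_{n,i}(s)$.
\item At a wall of type $(n,i)$, it is defined in the same way with $c=2P_n$, so it is onto $A_{n,i}$.
\item At a twist site of level $n$, it is $T^j$ followed by the projection $\Z^2\to B_n$, with $j=f_n(\eta_y(s-s_n))$.
\item At $0$, it is the projection of $\Z^2$ onto its first $\kappa$ coordinates, with values in the summand $\Z^2$ of $V$.
\item At an empty site, it is zero.
\end{itemize}
The kernel at a twist site lies in $N_n\Z^2$, has covolume $N_nQ_{n+1}$, and contains the vector $N_nT^{-j}(1,0)$, of length $\asymp N_n\mu^j$. Since $\mu^{2j}\le2^{m_n}$, its successive minima satisfy
\begin{equation}\label{e:minima}
N_n\le\lambda_1\asymp N_n\mu^j\;,\qquad\lambda_2\asymp Q_{n+1}\mu^{-j}\;.
\end{equation}

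For $p=(z,y,\kappa)$, with $z\in\Z_2$, consider the configuration $t\mapsto e(z+t)$. Let $H_p$, $L_p$ and $v_p$ be its subgroup, its surface, and the growth function of the orbit of $(0,0)$. Away from $0$ and the points $s_n$, the map $e$ is locally constant and independent of $(y,\kappa)$. Call $z$ \emph{ordinary} if $z\notin\Z\cup(z_*+\Z)$; we then write $H_z$ for $H_p$. Note that $H_p$ depends on $y$ only if $z\in z_*+\Z$, and on $\kappa$ only if $z\in\Z$.

\begin{lemma}\label{l:URS}
The set $\ZZ$ of all subgroups $H_p$ is compact, invariant and minimal under conjugation.
\end{lemma}

\begin{proof}
Invariance is clear. Let $z_k\to z$, with $z_k$ ordinary. If $z$ is ordinary, then $H_{z_k}\to H_z$. Up to translation, two cases remain.

Let $z=z_*$. Pass to a subsequence along which $y_{\nu(z_k-z_*)}$ converges to some $y$. At the position $t=s_n-z_*$ we have $z_k+t-s_n=z_k-z_*$, for every $n$. Hence $H_{z_k}\to H_{(z_*,y,0)}$. Every $y$ arises in this way.

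Let $z=0$. Pass to a subsequence consisting of empty sites, of markers and walls, or of twist sites. The kernel of $e(z_k)$ tends to $\Z^2$, $0\oplus\Z$ or $0$, respectively. For fixed $t\ne0$ and large $k$, the sites $z_k$ and $z_k+t$ do not use the same summand of $V$. Hence $H_{z_k}\to H_{(0,y,\kappa)}$ with $\kappa=0$, $1$ or $2$, and all three cases occur.

So $\ZZ$ is the closure of the set of subgroups $H_z$ with $z$ ordinary. Given any $(z,y,\kappa)$ and any ordinary $z'$, choose integers $t_k$ with $z+t_k\to z'$. Then $H_{(z+t_k,y,\kappa)}\to H_{z'}$, which proves minimality.
\end{proof}

\subsection{Growth of the orbits}

Fix $p=(z,y,\kappa)$, and suppose that
\begin{equation}\label{e:window}
8Q_n\le r<Q_{n+1}/2\;.
\end{equation}
The set $W=\{\,z+t\mid t\in\Z,\ |t|\le r\,\}$ contains at most one multiple $\sigma$ of $Q_{n+1}$. Call $\sigma$ \emph{foreign} if it is not a wall of level $n$. The set $W$ contains walls of all types and twist sites of all levels below $n$, as well as markers of the three types of level $n$. Therefore the images of the maps $e(s)$, for the sites $s\in W$ that are not foreign, generate the group
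\[
U_p(r)=U_n\oplus C_1\oplus C_2\oplus C_3\;.
\]
Here $U_n$ is the sum of all $A_{l,i}$ and $B_l$ with $l<n$, and $C_i\subset A_{n,i}$ has order $2^{5^c}$, where $c=2P_n$ if $\sigma$ is a wall of type $(n,i)$, and $c=c_{n,i}(z)$ otherwise. A foreign site that is not empty uses a different summand of $V$. If there is a foreign site, let $\beta_p(r)$ be the cardinality of the image under $e(\sigma)$ of the $r$-ball of $\Z^2$. Otherwise, let $\beta_p(r)=1$. Put $u_p(r)=|U_p(r)|\,\beta_p(r)$, which is non-decreasing in the range \eqref{e:window}.

\begin{lemma}\label{l:count}
If $L_p$ and $L_{p'}$ have the same growth type, there is some $K\ge1$ such that
\begin{equation}\label{e:compare}
u_p(r)\le Ku_{p'}(Kr)\;,\qquad u_{p'}(r)\le Ku_p(Kr)
\end{equation}
whenever $n$ is large and both $r$ and $Kr$ satisfy \eqref{e:window}.
\end{lemma}

\begin{proof}
A path of length $\le r$ uses only sites of $W$, so $v_p(r)\le3r\,u_p(r)$. Each summand of $U_p(r)$ is the image of a single map $e(s)$ with $s\in W$. For the generators at that site, its diameter is at most $Q_l$ if it lies in $A_{l,i}$, by \eqref{e:small}, and is $O(Q_{l+1})$ if it is $B_l$, by \eqref{e:minima}. These diameters add up to $O(Q_n)$. Sweeping across $W$ once, and then going to any prescribed position in $[-r,r]$, we get $r\,u_p(r)\le v_p(Cr)$ for an absolute constant $C$. The two estimates give \eqref{e:compare}.
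\end{proof}

\begin{prop}\label{p:decode}
Let $p=(z,y,\kappa)$ and $p'=(z',y',\kappa')$. If $L_p$ and $L_{p'}$ have the same growth type, then $z-z'\in\Z$.
\end{prop}

\begin{proof}
Let $n$ be large, and let $8Q_n\le r\le N_n$. By \eqref{e:lattice} and \eqref{e:minima}, the value of $\log_2\beta_p(r)$ is, up to $O(1)$:
\begin{itemize}
\item $\min\{\log_2r,5^c\}$, for some integer $c\ge P_n$, if the foreign site is a marker or a wall;
\item $2\log_2r$, if it is a twist site;
\item $\kappa\log_2r$, if it is $0$; and
\item zero, in the remaining cases.
\end{itemize}
For each of $p$ and $p'$, remove from $[8Q_n,N_n]$ the radius at which $\sigma$ first appears and, in the first case, the radius $2^{5^c}$. At most four points are removed. So what is left contains an open interval $J$ whose endpoints have ratio at least $(2^{m_n}/8)^{1/5}$. On $J$,
\[
\log_2u_p(r)=\log_2|U_n|+S+\delta\log_2r+O(1)\;,\qquad S=\sum_{c\in\CC}5^c\;,
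\]
where $\delta\in\{0,1,2\}$ and the list $\CC$ do not depend on $r$. The list has three or four entries, all $\ge P_n$. At most one entry fails to be a code $c_{n,i}(z)$, since $\sigma$ cannot be both foreign and a wall of level $n$. Define $\delta'$, $\CC'$ and $S'$ likewise for $p'$.

By \eqref{e:compare}, $|S-S'+(\delta-\delta')\log_2r|$ is bounded in terms of $K$ whenever $r,Kr\in J$. Since $m_n\to\infty$, this forces $\delta=\delta'$ for large $n$. Since $5^{P_n}$ divides $S-S'$, we also get $S=S'$ for large $n$. The lists have at most four entries, so uniqueness of expansions in base $5$ gives $\CC=\CC'$, with multiplicities. Among at least three entries, one must be a code of both points: $c_{n,i}(z)=c_{n,i'}(z')$ for some $i$ and $i'$.

Consequently, for all large $n$, there is an integer $t_n$ with $|t_n|<8Q_{n+1}$ and $z-z'\equiv t_n\pmod{Q_{n+3}}$. Now $t_{n+1}-t_n$ is a multiple of $Q_{n+3}$ of absolute value $<16Q_{n+2}\le Q_{n+3}$. So $t_n$ is eventually constant, and $z-z'$ equals this integer.
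\end{proof}

\begin{prop}\label{p:fibers}
Let $p=(z,y,\kappa)$ and $p'=(z,y',\kappa')$.
\begin{enumerate}[{\rm(i)}]
\item Suppose that $z=0$. If $L_p$ and $L_{p'}$ have the same growth type, then $H_p=H_{p'}$.
\item Suppose that $z=z_*$. If $\sup_n|f_n(y)-f_n(y')|<\infty$, then $L_p$ and $L_{p'}$ are differentiably quasi-isometric. Otherwise they have different growth types.
\end{enumerate}
\end{prop}

\begin{proof}
In the range \eqref{e:window}, the site $0$ is foreign if $z=0$, and the site $s_n$ is foreign if $z=z_*$. In either case, $U_p(r)=U_{p'}(r)$, and this group depends only on $n$. So \eqref{e:compare} may be read with $\beta$ in place of $u$.

For $z=0$ we have $\beta_p(r)\asymp r^\kappa$. Thus equal growth types give $\kappa=\kappa'$, proving (i).

The first assertion of (ii) is Lemma~\ref{l:twist}. For the second, let $r=2^{m_n/2}N_n$. Both $r$ and $Kr$ satisfy \eqref{e:window} for large $n$. By \eqref{e:lattice} and \eqref{e:minima},
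\[
\beta_p(r)\asymp N_n\mu^{f_n(y)}r\;,\qquad\beta_{p'}(Kr)=O\bigl(N_n\mu^{f_n(y')}Kr\bigr)\;.
\]
So \eqref{e:compare} bounds $f_n(y)-f_n(y')$ from above and, by symmetry, from below.
\end{proof}

\section{Coarsely quasi-isometric orbits on the circle}\label{s:rigid}

In this section, $\Gamma=A*B$, where $A$ and $B$ are copies of $\Z^3$, and $|\cdot|$ is the word length for the standard generators. Embed $A$ in $\T$ and let it act by rotations. Write $\|\cdot\|$ for the distance to $0$ in $\T$.

\subsection{Free systems}

A \emph{system} is a finite or infinite sequence of disjoint open arcs $I_1,I_2,\dots$, whose union has countable boundary, together with $C^\infty$ flows $\varphi_n^t$ on $\T$. The flow $\varphi_n$ must be trivial outside $I_n$, and real analytic without fixed points on $I_n$. An element $(i,j,l)\in B$ acts on $I_n$ as $\varphi_n^{i+n!j+\sqrt2\,l}$, and trivially outside the arcs. We consider only systems for which this defines a $C^\infty$ action of $\Gamma$.

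A \emph{letter} is either a nontrivial rotation in $A$, or a map $\varphi_n^t|_{I_n}$ with $0\ne t\in\Z+\sqrt2\,\Z$. A \emph{reduced word} is a nonempty composite of letters in which the two kinds alternate. It is an injective analytic map on an open subset of $\T$. The system is \emph{free} if no reduced word is the identity on a nonempty open set. An infinite system is free if its finite initial parts are.

The next proof follows the usual argument that generic circle homeomorphisms generate a free group \cite{Gh01}.

\begin{lemma}\label{l:free}
Given a free system with arcs $I_1,\dots,I_{n-1}$, and an arc $I_n$ disjoint from them, $\varphi_n$ can be chosen so that the enlarged system is free, and the generators of $B$ change arbitrarily little in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Identify $I_n$ with $(0,1)$, and let $\varphi^t$ be the flow of a small multiple of $e^{-1/(x(1-x))}\partial_x$. Consider the real Banach space of bounded holomorphic functions $g$ on the disk $|x|<2$ that are real on the real axis and vanish at $0$ and $1$. For $g$ in a small open ball about the origin, $h=\mathrm{id}+g$ is an analytic diffeomorphism of $[0,1]$, and $\varphi_n^t=h\varphi^th^{-1}$ meets all the requirements except perhaps freeness.

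A reduced word containing a new letter has the form $w=w_l\varphi_n^{t_l}\cdots w_1\varphi_n^{t_1}w_0$, where the $w_i$ are reduced words of the old system, except that $w_0$ and $w_l$ may be empty. Fix such a word and a rational point $x$. The functions $g$ for which $w$ is defined at $x$ form an open set, and those with $w(x)=x$ form a relatively closed subset of it. By Baire's theorem, it suffices to show that this subset has empty interior.

Follow the trajectory of $x$. Put $x_0=w_0(x)$, and
\[
u_i=h^{-1}(x_{i-1})\;,\quad u_i'=\varphi^{t_i}(u_i)\;,\quad x_i'=h(u_i')\;,\quad x_i=w_i(x_i')\;.
\]
Suppose inductively that $u_i$ differs from all $u_j$ and $u_j'$ with $j<i$. Adding to $h$ a small polynomial that vanishes at those points and at $0,1$, we can move $u_i$ through an open set without changing the earlier trajectory. So we may arrange that $u_i'$ is also a new point; it differs from $u_i$ because $t_i\ne0$. In the same way, we can next move $x_i'$ through an open set, keeping $h$ unchanged at the earlier points, including $u_i$. The map $w_i$ is injective and, if nonempty, is nowhere locally the identity. So we may arrange that $x_i$ differs from $x$, from $x_0,\dots,x_{i-1}$ and $x_1',\dots,x_{i-1}'$, and, when $i<l$, from $x_i'$. Then $u_{i+1}$ is a new point, and the induction continues. At the end, $w(x)=x_l\ne x$.
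\end{proof}

Consider a free system. An orbit, and each of its points, is called \emph{regular} if the orbit contains no boundary point of $\bigcup_nI_n$ and no fixed point of a reduced word. Its \emph{pieces} are the $A$-orbits in it, called \emph{flats}, and the $B$-orbits in its intersection with $I_n$, called pieces of \emph{type $n$}.

\begin{lemma}\label{l:regular}
All but countably many orbits are regular. A point is regular if and only if its stabilizer has only trivial germs at it. For a regular orbit, the graph whose vertices are the pieces, and whose edges are the points common to two pieces, is a tree.
\end{lemma}

\begin{proof}
By analyticity, each reduced word has countably many fixed points, which gives the first assertion. Near a regular point, every element of $\Gamma$ agrees with the identity or with a reduced word, so an element that fixes the point has trivial germ there. On the other hand, fixed points of reduced words and boundary points of $\bigcup_nI_n$ are fixed by elements with nontrivial germ. Finally, a cycle of pieces would give a reduced word with a fixed point in the orbit.
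\end{proof}

In particular, the pieces of a regular orbit are isometrically embedded, and each common point of two pieces separates the orbit into two sides. The next lemma is a version of an argument of Papasoglu and Whyte \cite[Section~3]{PW}.

\begin{lemma}\label{l:pieces}
Let $\phi$ be a quasi-isometry between regular orbits. There is some $K$ such that the restriction of $\phi$ to each piece is $K$-close to a $K$-quasi-isometry to a piece. Flats correspond to flats and, for large $n$, pieces of type $n$ correspond to pieces of type $n$.
\end{lemma}

\begin{proof}
Each piece $P$ is a product of two infinite connected graphs, and the complement of a product of two balls is connected. So any two points of $P$ outside a ball of radius $2r$ can be joined in $P$ outside the concentric ball of radius $r$. Hence there is a constant $K_1$, independent of $P$, with the following property: for each edge $v$ of the target tree, all points of $\phi(P)$ at distance $>K_1$ from $v$ lie on the same side of $v$. Orient $v$ toward that side.

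Fix $u\in P$. Start at a piece containing $\phi(u)$, and follow oriented edges as long as possible. Every edge traversed is within distance $K_1$ of $\phi(u)$, so we stop at a piece $P'$ into which all its edges point. Then $\phi(P)$ lies in the $K_1$-neighborhood of $P'$. Apply the same reasoning to $P'$ and a quasi-inverse of $\phi$. No piece lies in a bounded neighborhood of another, so $\phi(P)$ and $P'$ are at uniformly bounded Hausdorff distance. This proves the first assertion.

Flats have cubic growth, whereas the $r$-balls in a piece of type $n$ have $(2+o(1))\,n!\,r^2$ points as $r\to\infty$. Thus flats correspond to flats. If types $n$ and $n'$ correspond, then $n!/n'!$ is bounded above and below in terms of $K$, which gives $n=n'$ for large $n$.
\end{proof}

\subsection{Construction of the action}

Fix disjoint closed arcs $J_1,J_2,\dots$ converging to a point. At stage $k$ we add finitely many arcs in $J_k$ to a free system, and denote the resulting action by $\rho_k$. The action $\rho_0$ is that of the empty system. Given $\rho_{k-1}$, make the following choices in order.
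\begin{enumerate}[(a)]
\item Choose a $\rho_{k-1}$-regular point $p_k$ and some $\tau_k\in A$ with $|\tau_k|\ge k$, such that $p_k$ and $p_k+\tau_k$ lie in the interior of $J_k$.
\item Choose an open arc $W_k\ni p_k$ such that $W_k$ and $W_k+\tau_k$ are disjoint subsets of $J_k$, and each $\rho_{k-1}(\gamma)$ with $|\gamma|\le k|\tau_k|$ either fixes $W_k$ pointwise or moves $\overline{W_k}$ off itself. This is possible by Lemma~\ref{l:regular}.
\item Choose $D_k\ge1$ so that every point of $\T$ is moved into $W_k$ by some element of $A$ of length $\le D_k$.
\item Choose $0<\epsilon_k<\epsilon_{k-1}/2$, where $\epsilon_0=1$, smaller than the distance from $\overline{W_k}$ to each of its disjoint images in (b), and such that $\|\alpha\|>4\epsilon_k$ for all nonzero $\alpha\in A$ with $|\alpha|\le kD_k$.
\item Remove finitely many points from $W_k$, cutting it into arcs of length $<\epsilon_k$. Add these arcs, and the arc $W_k+\tau_k$, to the system by Lemma~\ref{l:free}.
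\end{enumerate}
In (e), change the generators by less than $2^{-k-1}$ in the $C^k$ norm. Also, change by less than $2^{-k-1}\epsilon_k$, uniformly, the action of every $\gamma$ with $|\gamma|\le\max_{l\le k}l|\tau_l|$. The actions $\rho_k$ then converge to the $C^\infty$ action $\rho$ of an infinite free system, and
\begin{equation}\label{e:close}
\|\rho(\gamma)u-\rho_{k-1}(\gamma)u\|<\epsilon_k\qquad(u\in\T,\ |\gamma|\le k|\tau_k|)\;.
\end{equation}
This action is minimal, because the action of $A$ is.

\begin{prop}\label{p:rigid}
Distinct regular orbits of $\rho$ are not quasi-isometric.
\end{prop}

\begin{proof}
Suppose that two regular orbits are quasi-isometric, and let $F$ be a flat of the first. By Lemma~\ref{l:pieces}, there are a flat $F'$ of the second, a constant $K$ and a $K$-quasi-isometry $f:F\to F'$ such that, for all large $n$,
\begin{equation}\label{e:color}
u\in F\cap I_n\ \Longrightarrow\ \rho(\gamma)f(u)\in I_n\text{ for some }\gamma\text{ with }|\gamma|\le K\;.
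\end{equation}
We will show that $F=F'$. From now on, $k$ is assumed to be large.

\begin{claim}
For each $u\in F\cap W_k$, there is some $\alpha\in A$ with $|\alpha|\le K$ and $\|f(u)+\alpha-u\|<2\epsilon_k$.
\end{claim}

By regularity, $u$ lies in one of the small arcs of (e). By \eqref{e:color}, there are $\gamma_1$ and $\gamma_2$, of length $\le K$, such that $w=\rho(\gamma_1)f(u)$ lies in that same arc, and $\rho(\gamma_2)f(u+\tau_k)\in W_k+\tau_k$. Write $f(u+\tau_k)=f(u)+\sigma$, with $\sigma\in A$ and $|\sigma|\le K|\tau_k|+K$. The element $\omega=\tau_k^{-1}\gamma_2\sigma\gamma_1^{-1}$ of $\Gamma$ has length $\le k|\tau_k|$, and both $w$ and $\rho(\omega)w$ lie in $W_k$. By \eqref{e:close}, (b) and (d), it follows that $\rho_{k-1}(\omega)$ fixes $p_k$.

Now work in the regular $\rho_{k-1}$-orbit of $p_k$, and let $q=\rho_{k-1}(\gamma_1^{-1})p_k$. Then $q$ is within distance $K$ of $p_k$, and $q+\sigma$ is within distance $K$ of $p_k+\tau_k$. If the flats $q+A$ and $p_k+A$ were different, all paths between them would pass through one point of $p_k+A$. This would give $|\tau_k|\le2K$, contrary to (a). So $p_k=q+\alpha$ for some $\alpha\in A$ with $|\alpha|\le K$. By (b), $\rho_{k-1}(\alpha\gamma_1^{-1})$ fixes $W_k$ pointwise. Applying \eqref{e:close} at $w$, we get $\|f(u)+\alpha-w\|<\epsilon_k$. Since $\|w-u\|<\epsilon_k$, the claim follows.

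Put $\delta(u)=f(u)+\alpha-u\in\T$, with $\alpha$ given by the claim. Let $u\in F\cap W_k$ and $u'\in F\cap(W_k\cup W_{k+1})$ satisfy $|u-u'|\le3D_k$. Then $\delta(u)-\delta(u')$ is an element of $A$ of length at most $3KD_k+3K+3D_k\le kD_k$, and $\|\delta(u)-\delta(u')\|<4\epsilon_k$. By (d), $\delta(u)=\delta(u')$.

By (c), $F\cap W_k$ is $D_k$-dense in the connected graph $F$. So any two of its points are joined by a chain in it with steps $\le3D_k$, and every point of $F\cap W_{k+1}$ is within distance $D_k$ of it. Therefore $\delta$ takes a single value on all the sets $F\cap W_k$ with $k$ large. This value is $0$, since $\epsilon_k\to0$. Thus $f(u)\in u+A$, and $F'=F$.
\end{proof}

\section{Growth of orbits on the circle}\label{s:growth}

\subsection{An action on sequences}

Let $r_0=M_0=1$. For $k\ge1$, put $C_k=2^{r_{k-1}}$, choose an integer $r_k>M_{k-1}$ so large that
\begin{equation}\label{e:rk}
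(2C_kkr_k+1)^{2k+\log_2(8kr_k)}<2^{r_k}/k\;,
\end{equation}
and put $M_k=3C_kkr_k$. In $\Omega=\Z^\N$, consider the clopen sets
\[
\Omega_m=\{\,x\mid|x_i|\le M_m\text{ for all }i<2m\,\}\qquad(m\ge1)\;.
\]
Let $m(x)$ be the least $m$ with $x\in\Omega_m$, or $\infty$ if there is none. Define two maps of $\Omega$. The map $a$ adds $1$ to $x_0$. The map $b$ acts by the following rules, for $k\ge1$, and fixes all other points:
\begin{itemize}
\item if $r_k\le x_0<2r_k$, $x_{2k-1}\ge0$ and $m(x)<\infty$, it adds $2^{x_0-r_k}$ to $x_{2m(x)}$;
\item if $x_0=M_k$ and $x_1=\dots=x_{2k-2}=0$, it adds $1$ to $x_{2k-1}$.
\end{itemize}
In the first rule, $m(x)\ge k$ because $x_0>M_{k-1}$. So whether $b$ changes $x_n$, and by how much, depends only on $(x_0,\dots,x_{n-1})$. For each $n$, a change occurs for only finitely many such $n$-tuples. In particular, $b$ is bijective, and $a$ and $b$ act compatibly on each $\Z^n$.

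For each $n\ge1$, there is an $n$-tuple over which $b$ adds $1$ to $x_n$: take $(M_k,0,\dots,0)$ if $n=2k-1$, and $(r_k,0,\dots,0)$ if $n=2k$. By induction, the action on each $\Z^n$ is transitive. Hence all orbits in $\Omega$ are dense.

\begin{lemma}\label{l:smooth}
There are two orientation preserving $C^\infty$ diffeomorphisms of $\T$ whose restrictions to an invariant set with countable complement are topologically conjugate to $a$ and $b$.
\end{lemma}

\begin{proof}
Let $I_{-1}=\T\sm\{0\}$. For $n\ge0$, choose inductively an orientation preserving diffeomorphism $g_n$ that moves precisely the points of $I_{n-1}$, and an arc $I_n\subset I_{n-1}$ bounded by a point and its image under $g_n$. For $w=(x_0,\dots,x_n)$, put $h_w=g_0^{x_0}\cdots g_n^{x_n}$ and $I_w=h_w(I_n)$. The open arcs $I_{w,x}$, for $x\in\Z$, are disjoint, have closure in $I_w$, and cover all but countably many points of $I_w$.

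Let $\bar a=g_0$. If $b$ adds $c\ne0$ to $x_n$ over the $n$-tuple $w$, let $\bar b=h_wg_n^ch_w^{-1}$ on $I_w$. These arcs are disjoint; let $\bar b$ be the identity outside them. For each $n\ge1$, only finitely many tuples $w$ are involved, and the maps $h_w$ are fixed before $g_n$ is chosen. So $g_n$ can be chosen so that the $n$th stage changes $\bar b$ by less than $2^{-n-1}$ in the $C^n$ norm. Then $\bar b$ is a $C^\infty$ diffeomorphism.

Only finitely many arcs $I_w$ with $w\in\Z^n$ have length $\ge1/n$. Hence, taking $g_n$ close enough to the identity, we may also ensure that all arcs indexed by $\Z^{n+1}$ have length $<1/n$. Then the map that sends $x\in\Omega$ to the point of $\bigcap_nI_{(x_0,\dots,x_n)}$ is the required conjugacy.
\end{proof}

\subsection{An invariant of the growth type}

Let $\Omega'$ be the set of points that lie in infinitely many $\Omega_m$. It is an invariant dense $G_\delta$ set.

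\begin{lemma}\label{l:sign}
Let $x\in\Omega'$ and $k\ge2$, with $|x_0|\le r_k$.
\begin{enumerate}[{\rm(i)}]
\item If $x_{2k-1}\ge0$, then $v_x(4r_k)\ge2^{r_k}$.
\item If $x_{2k-1}<0$, then $v_x(kr_k)<2^{r_k}/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Move $x_0$ to $r_k$, and then through $[r_k,2r_k)$, applying $b$ or not at each place. The function $m$ has a constant finite value during this last part, since $M_{k-1}<r_k$ and $2r_k\le M_k$. So we reach $2^{r_k}$ distinct points in at most $4r_k$ steps.

(ii) Let $r=kr_k$, and let $D$ be the ball of center $x$ and radius $r$. Every $y\in D$ has $|y_0|<M_k$, and therefore $y_{2k-1}=x_{2k-1}<0$. So only the rules of index $<k$ act in $D$, and each edge of $D$ changes one coordinate by at most $C_k$. Let $m_1<\dots<m_d$ be the finite values $\ge k$ taken by $m$ on $D$. The only coordinates that can vary on $D$ are $y_0,\dots,y_{2k-2}$ and $y_{2m_1},\dots,y_{2m_d}$. Thus $|D|\le(2C_kr+1)^{2k+d}$. By \eqref{e:rk}, it suffices to prove that $d\le\log_2(8r)$. We may assume $d\ge2$.

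Let $j\ge2$. Since $D$ meets $\Omega_{m_{j-1}}$, every $y\in D$ satisfies
\[
|y_i|\le M_{m_{j-1}}+2C_kr\le M_{m_j}\qquad(i<2m_{j-1})\;.
\]
Hence an edge of $D$ that leaves $\Omega_{m_j}$ must change $y_{2m_{j-1}}$, and so $m=m_{j-1}$ at its endpoints.

For $j<d$, let $\ell_j$ be the least length of a path in $D$ between a point with $m=m_j$ and a point with $m>m_j$. Such a path leaves $\Omega_{m_j}$. If $j\ge2$, it therefore passes through a point with $m=m_{j-1}$, which divides it into two paths of length $\ge\ell_{j-1}$. So $\ell_j\ge2\ell_{j-1}$, and $2^{d-2}\le\ell_{d-1}\le2r$.
\end{proof}

Define $\vartheta:\Omega'\to2^\N$ by letting $\vartheta(x)_{k-1}=1$ just when $x_{2k-1}\ge0$.

\begin{prop}\label{p:sign}
If the orbits of $x,x'\in\Omega'$ have the same growth type, then $\vartheta(x)\,E_0\,\vartheta(x')$. The preimage of each $E_0$-class under $\vartheta$ is meager.
\end{prop}

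\begin{proof}
Let $K$ be a constant for the equivalence of $v_x$ and $v_{x'}$. If $x_{2k-1}\ge0>x'_{2k-1}$ for a large $k\ge4K$, Lemma~\ref{l:sign} gives the contradiction
\[
2^{r_k}\le v_x(4r_k)\le Kv_{x'}(kr_k)<2^{r_k}\;.
\]
By symmetry, the first assertion follows. The second holds because $E_0$-classes are countable and the fibers of $\vartheta$ are nowhere dense.
\end{proof}

\section{Coarse classification of leaves}\label{s:leaves}

Let $Z\subset X$ be the complete transversal of a regular foliated atlas, with holonomy pseudogroup $\HH$. For $R\in\{\Rc,\Rg\}$, it is proved in \cite[Sections~9.1 and~9.2]{AC} that the restriction of $R$ to the residual set $Z\cap X_0$ is $F_\sigma$, and that it is meager if $X$ is transitive and (I) fails.

\begin{proof}[Proof of Theorem~\ref{t:E0}]
Apply Proposition~\ref{p:GE} to $\HH$, $R|_Z$ and $S\cap Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
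We use a theorem of Matte Bon and Tsankov \cite[Theorem~1.1 and Corollary~1.2]{MT}; see also Elek \cite{El}. It states that every closed, conjugation invariant, minimal set of subgroups of a countable group is the set of stabilizers of a minimal action on a compact metrizable space, for which the stabilizer map is continuous. Apply it to the set $\ZZ$ of Lemma~\ref{l:URS}, and let $X$ be the suspension of the resulting action over the surface $\Sigma$ of Section~\ref{s:real}. Then $X$ is compact and minimal. By continuity of the stabilizer map, each element of $\Gamma$ has an open set of fixed points, so $X$ has no holonomy. Its leaves are the surfaces $L_p$.

Suppose that $L_p$ and $L_{p'}$ have the same growth type. By Proposition~\ref{p:decode}, after changing base points we may assume that $z=z'$, and that this point is $0$, $z_*$ or ordinary. In the last case $H_p=H_{p'}$, and in the other two Proposition~\ref{p:fibers} applies. So the leaves are differentiably quasi-isometric, which proves (i). Denote the common relation by $R$.

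By Section~\ref{ss:susp} and (D2), $R$ is Borel bireducible with the relation that it induces on $\ZZ$. By Proposition~\ref{p:decode}, $\ZZ$ splits into three unions of classes.
\begin{itemize}
\item The subgroups with $z\in z_*+\Z$ form the image $\ZZ_*$ of a continuous map on $\Z\times Y$. By Proposition~\ref{p:fibers}, the choice of the $f_n$ and (D2), the relation on $\ZZ_*$ is Borel bireducible with $E$.
\item The subgroups with $z$ ordinary form the image of a continuous countable-to-one map on the Borel set of ordinary points. By (D2), the relation on this image is Borel bireducible with the orbit relation of $z\mapsto z+1$ on that set.
\item The subgroups with $z\in\Z$ form three classes.
\end{itemize}
By (D3), the relation on $\ZZ\sm\ZZ_*$ is $\le_BE_0$. Thus $E\le_BR\le_BE\oplus E_0$, and (ii) follows from Lemma~\ref{l:Ksigma}.

The points of the fiber whose stabilizer lies in $\ZZ_*$ form a proper invariant $F_\sigma$ subset. By minimality it has empty interior, so it is meager. Its complement defines a saturated residual set on which $R\le_BE_0$. Since $X=X_{0,\mathrm d}$ has more than one class, (I) fails, and Theorem~\ref{t:E0} gives the reverse reduction. This proves (iii).
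\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
If $X=X_0$, then $R|_Z$ is an $F_\sigma$ subset of the $\sigma$-compact space $Z\times Z$, and $R\sim_BR|_Z$. Under (II), it is not smooth by Theorem~\ref{t:E0}. The converse is Theorem~\ref{t:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Suspend the action $\rho$ of Section~\ref{s:rigid} over a surface of genus six. By Lemma~\ref{l:regular}, the leaves without holonomy correspond to the regular orbits, and only countably many leaves remain. Every piece of a regular orbit is infinite and meets infinitely many other pieces. So each unbounded component of the complement of a finite set contains more than one end, and the end space is a Cantor space. This proves (i), and (ii) is Proposition~\ref{p:rigid}.

On the fiber $\T$, each of $\Rc$ and $\Rd$ has countable classes, and agrees with the orbit relation outside a countable set. So its classes are meager, it is Borel, and (D4) applies.
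\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Suspend the action of the free group given by Lemma~\ref{l:smooth} over a surface of genus two. The foliation is transitive, and the leaves that meet $\Omega'$ form a saturated residual Borel set $S$. By Proposition~\ref{p:sign}, every $\Rg$-class is meager.

Define a map into $2^\N$ as follows. On $S$, apply $\vartheta$ to a point of $\Omega'$ chosen, in a Borel way, in the same leaf. At a point outside $S$ whose $\Rg$-class meets $\Omega'$, apply $\vartheta$ to any point of that intersection. Let the map be constant on the remaining points. This map is Baire measurable, because it is Borel on $S$. By Proposition~\ref{p:sign}, it sends $\Rg$-classes into $E_0$-classes, and the preimage of every $E_0$-class is meager. So $\Rg$ is not generically $E_0$-ergodic.
\end{proof}

\section{Open problems}\label{s:problems}

The spaces of Theorem~\ref{t:real} are not claimed to be manifolds, and Theorem~\ref{t:growth} gives only the failure of generic ergodicity. The following questions are not settled here.

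\begin{problem}
Is every non-smooth $K_\sigma$ equivalence relation Borel bireducible with $\Rc$ for some minimal $C^\infty$ foliation of a closed manifold? Can the codimension be one?
\end{problem}

\begin{problem}
Is there a transitive $C^2$ foliation of codimension one for which $\Rg$ satisfies (II) and is classifiable by countable models?
\end{problem}

\end{document}
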